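\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The max-flow min-cut theorem for countable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Seymour proved that a finite matroid satisfies the integral max-flow min-cut theorem if and only if it is binary and has no $F_7^*$ minor. For infinite graphs, the appropriate form of the max-flow min-cut theorem is the one conjectured by Erdős and proved by Aharoni and Berger: some cut consists of exactly one edge from each member of a system of edge-disjoint paths.

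We show that Seymour's theorem holds in this structural form for countable finitary matroids. More generally, let $e_0$ lie in a countable cocircuit of a finitary binary matroid with no $F_7^*$ minor. Then there are circuits through $e_0$, otherwise disjoint, and a cocircuit that consists of $e_0$ and exactly one further element from each of them. In particular, the Erdős--Menger theorem holds in all countable regular matroids.
\end{abstract}
\maketitle

\section{Introduction}

A min-max theorem says very little once both of its sides are infinite cardinals, and recovering the lost content is a recurring task in infinite combinatorics. Menger's theorem is the model case. Erdős proposed to ask for a system of disjoint paths together with a separator that picks exactly one vertex from each path and contains nothing else. His conjecture was proved by Aharoni for countable graphs \cite{Ah87}, by Aharoni and Diestel for countable source sets \cite{AD94}, and by Aharoni and Berger in general \cite{AB09}. A version with real capacities for countable networks followed in \cite{ABGPS}.

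The edge version of Menger's theorem is a statement about a matroid. If we join the two terminals by a new edge $e_0$, then paths become circuits through $e_0$ and minimal cuts become cocircuits through $e_0$. Gallai \cite{Ga59} and Minty \cite{Mi66} extended it to finite regular matroids. Seymour \cite{Se77} found its exact scope: it holds for all integer capacities and all choices of $e_0$ precisely in the binary matroids that do not have the dual Fano matroid $F_7^*$ as a minor.

For infinite matroids, theorems in the style of Erdős are known for other problems. Joó proved Nash-Williams' intersection conjecture for countable finitary matroids \cite{Jo21} and a Menger theorem for countable digraphs with matroid constraints at the vertices \cite{Jo18}. Packings of circuits in finitary matroids were studied by Komjáth, Milner and Polat \cite{KMP} and by Bowler and Joó \cite{BJ}. The latter authors proved a Farkas lemma for finitary regular oriented matroids and used it to decide when the ground set can be partitioned into directed circuits. The Farkas lemma supplies either an augmenting circuit or a tight cut, so it solves the flow problem in regular matroids as long as the flow is finite. Infinitely many augmentations, however, need not converge to a packing. As far as we know, the case of infinite flows has been open beyond graphs. Our main result settles it for countable flows:

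\begin{restatable*}{theorem}{mainthm}\label{thm:main}
Let $M$ be a finitary binary matroid with no $F_7^*$ minor, and let $e_0$ be an element that lies in a countable cocircuit. Then there are a set $\mathcal P$ of circuits through $e_0$, any two of which meet only in $e_0$, and a cocircuit $D$ through $e_0$, such that $D-e_0$ consists of exactly one element from each member of $\mathcal P$.
\end{restatable*}

The excluded minors are the right ones. Let $M$ be a finitary matroid on $E$, let $e_0$ be a non-loop, and let $\gamma\colon E-e_0\to\mathbb N\cup\{\omega\}$. A \emph{$\gamma$-packing} is a family of circuits through $e_0$, with repetitions allowed, in which each $e\neq e_0$ occurs at most $\gamma(e)$ times. It is \emph{orthogonal} to a cocircuit $D\ni e_0$ if each member contains exactly one element of $D-e_0$ and each $e\in D-e_0$ occurs exactly $\gamma(e)$ times. We say that $M$ has the \emph{Erdős--Menger property} if an orthogonal packing and cocircuit exist for every $e_0$ and $\gamma$.

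\begin{restatable*}[Seymour's theorem for countable matroids]{theorem}{charthm}\label{thm:char}
A countable finitary matroid has the Erdős--Menger property if and only if it is binary and has no $F_7^*$ minor.
\end{restatable*}

It follows that there are strongly maximal packings and strongly minimal cocircuits in the sense of \cite{Ah22}; see Corollary \ref{cor:strong}. No general principle provides these: even $3$-uniform hypergraphs may have no strongly maximal matching \cite{HRS}.

The proofs for graphs push a cut monotonically away from the source. In a matroid a cocircuit has no sides, so there is no direction in which to push. We decompose the matroid along a tree into graphic, cographic and small pieces. This tree may have infinite branches, so we cannot argue by induction from the leaves. Instead we pass requirements down from the root, and the difficulty is to prevent a circuit from being passed down forever. For this purpose we simulate whole subtrees by digraphs, which are built up during a transfinite sequence of applications of the Aharoni--Berger theorem. The paths in these digraphs are finite, and this keeps our circuits finite. The cographic pieces can take part because, once a suitable route through such a piece is chosen, at most one of the subtrees below it has to be simulated together with the part above it. We use the Aharoni--Berger theorem as a tool and do not reprove it. The case in which every cocircuit through $e_0$ is uncountable remains open.

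Section \ref{sec:prelim} collects the results that we quote. The decomposition is constructed in Section \ref{sec:tree}, and Section \ref{sec:requests} explains how local solutions along the tree combine. The digraphs are built in Section \ref{sec:networks}. Sections \ref{sec:geometry} and \ref{sec:cographic} deal with the cographic pieces. The theorems are deduced in Section \ref{sec:main}, and Section \ref{sec:open} contains open questions.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Matroid theory}
We refer to \cite{Ox} for finite matroids and to \cite[Section 2]{BJ} for finitary ones. Finite sets count as countable. All vector spaces are over $\mathbb F_2$. We identify the elements of a finitary binary matroid with their vectors, keeping parallel elements distinct. The span of $X$ is $\spn X$. For a subspace $W$ we put $W^\times:=W\setminus\{0\}$. A \emph{line} is a $2$-dimensional subspace, and a \emph{$w$-set} is a finite set of elements with sum $w$. A set that meets no circuit in exactly one element is a union of cocircuits. By compactness, a finitary matroid is binary, or is the cycle matroid of a graph, as soon as all its finite restrictions are.

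\begin{fact}[Seymour \cite{Se77}]\label{fact:mfmc}
A finite matroid has an orthogonal $\gamma$-packing and cocircuit for every non-loop $e_0$ and every $\mathbb N$-valued $\gamma$ if and only if it is binary and has no $F_7^*$ minor.
\end{fact}

Let $A$ be a finite set of nonzero vectors. A \emph{split} of $A$ is a partition $(X,Y)$ such that $W:=\spn X\cap\spn Y$ has dimension at most $2$ and both $X\cup W^\times$ and $Y\cup W^\times$ are isomorphic to proper minors of $A$.

\begin{fact}[Seymour \cite{Se80}]\label{fact:seymour}
If $A$ has no $F_7^*$ minor and is not graphic, cographic, $R_{10}$ or $F_7$, then it has a split. If in addition $A$ is not regular, then it has a split with $\dim W\leq1$.
\end{fact}

\begin{fact}[{\cite{Br75}, see also \cite{Ox}}]\label{fact:glue}
Let $A$ and $A'$ be finite, let $W:=\spn A\cap\spn{A'}$, and suppose that $W^\times\subseteq A\cap A'$. If $\dim W\leq 2$ and both sets are regular, then so is $A\cup A'$. If $\dim W\leq1$ and neither set has an $F_7^*$ minor, then $A\cup A'$ has none.
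\end{fact}

\begin{fact}[{Aigner-Horev, Diestel, Postle \cite[Theorem 1.1]{ADP}}]\label{fact:adp}
Every connected matroid with at least three elements has a tree-decomposition whose edges induce $2$-separations and whose torsos have at least three elements and are $3$-connected, circuits or cocircuits. The torsos are isomorphic to minors of the matroid.
\end{fact}

\subsection{Digraphs}
Parallel arcs are allowed, and paths and trails are finite and directed. Suppose that a digraph has a \emph{source} and a set of \emph{targets} not containing it. An \emph{orthogonal pair} $(\mathcal Q,S)$ consists of a set $\mathcal Q$ of arc-disjoint paths from the source to the targets, each stopping at the first target it meets, and a vertex set $S$ containing the source but no target, such that the arcs leaving $S$ consist of exactly one arc from each path. Thus no path returns to $S$ after leaving it.

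\begin{fact}[{Aharoni, Berger \cite{AB09}, edge version}]\label{fact:ab}
An orthogonal pair always exists.
\end{fact}

We need a connection that can be used in either direction but not in both. Take a $k\times k$ grid whose rows are directed from left to right and whose columns are directed from top to bottom. Replace each grid vertex by an arc in the usual way, so that only one of a set of arc-disjoint paths can use it. Add arcs from $x$ to the beginnings of the rows, from their ends to $x'$, from $x'$ to the beginnings of the columns, and from their ends to $x$. This is a \emph{$k$-valve} between $x$ and $x'$. Its inner vertices will be incident with no other arcs and will never be sources or targets.

\begin{observation}\label{obs:valve}
In an orthogonal pair $(\mathcal Q,S)$, at most $k$ paths traverse a given $k$-valve, and all do so in the same direction. If exactly one end of the valve is in $S$, then $k$ paths leave $S$ inside the valve.
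\end{observation}
\begin{proof}
A left-right path and a top-bottom path in the grid share a vertex. For the second statement, there are $k$ arc-disjoint paths through the valve in either direction, so at least $k$ of its arcs leave $S$.
\end{proof}

\subsection{Topology}
\begin{fact}[Thomassen, Vella \cite{TV}]\label{fact:arc}
Suppose that a compact connected metrizable space is the union of a closed totally disconnected set and of edges attached to that set, whose interiors are disjoint and open. Then it is locally connected, and hence arcwise connected.
\end{fact}

\section{A tree-decomposition}\label{sec:tree}

A finite set of nonzero vectors is \emph{basic} if it is of one of three kinds:
\begin{itemize}
\item \emph{graphic};
\item \emph{cographic}: it is the edge set of a graph whose cuts are the subsets with sum zero, and each of its $3$-element circuits is the star of a vertex of degree three;
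\item \emph{sporadic}: it is $F_7$ or $R_{10}$.
\end{itemize}
A \emph{decomposition} of a binary matroid is a tree whose leaves are the elements, such that each edge has elements on both sides and the spans of these two sides meet in a space of dimension at most $2$. This space is the \emph{guts} of the edge. An inner node is of one of the three kinds if, for any finitely many edges at it, the nonzero vectors of their guts lie in a basic set of that kind. At a sporadic node we also require that no guts is a line. For tree forms of Seymour's theorem in the finite case, compare \cite{DK}.

\begin{lemma}\label{lem:tree}
Let $M$ be a countable connected finitary binary matroid with at least three elements and no $F_7^*$ minor. Then $M$ has a decomposition in which each inner node is assigned a kind, and in which the edges at any cographic or sporadic node have pairwise distinct guts.
\end{lemma}
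\begin{proof}
\emph{Finite sets.} Let $A$ be a finite set of nonzero vectors with no $F_7^*$ minor. We claim that there is a finite tree with basic sets $A_t\subseteq\spn A$ covering $A$ that has the following properties. For each edge $tu$, the spans of the sets on its two sides meet in a space $W$ of dimension at most $2$ with $W^\times\subseteq A_t\cap A_u$, and $W$ is not a line if $A_t$ or $A_u$ is sporadic. Each $3$-element circuit of $A$ lies in some $A_t$. If $A$ is regular, then $F_7$ does not occur.

We use induction on $|A|$. If $A$ is not basic, then it has a split $(X,Y)$, with $\dim W\le 1$ unless $A$ is regular. This is Fact \ref{fact:seymour} unless $A$ is cographic. In that case $A$ is disconnected, or its graph has a $3$-edge bond with an edge inside each side, and we take $X$ to be the set of edges inside one side. Apply induction to $X\cup W^\times$ and $Y\cup W^\times$, and join the two trees at nodes containing $W^\times$. The spaces at the old edges do not change. A $3$-element circuit has two elements in one class, say $X$, and then lies in $X\cup W^\times$. Since $R_{10}$ has no such circuit, the claim follows.

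To decompose a finite loopless matroid, attach each element as a leaf to a node containing its vector and discard the branches without elements. The guts of the edges at $t$ then lie in $A_t\cup\{0\}$.

\emph{The $3$-connected case.} Exhaust $M$ by an increasing sequence of finite sets containing a fixed triple $Y$. Decompose each of them, and root the tree at the node that separates the three elements of $Y$. Write $E_t$ for the set of elements below $t$ and $W_t$ for the guts of the edge above $t$.

Whenever a child $u$ of a non-root node $t$ satisfies $W_u\subseteq W_t$, move $u$ with its subtree to the parent of $t$, and delete $t$ if nothing is left below it. The new guts above $t$ is contained in $W_t$. Indeed, suppose that $v=x+z$ with $v\in\spn{E_t\setminus E_u}$, $x\in\spn{E_u}$ and $z$ spanned by the elements outside $E_t$. Then $x\in W_u$ and $z\in W_t$. Hence the kinds are preserved. After finitely many moves we have $W_u\not\subseteq W_t$ for all such $u$ and $t$.

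We now bound the depth of an element $e$. Fix a circuit $C\ni e$. By $3$-connectivity and compactness there is a finite $F\supseteq C\cup Y$ with the following property: if $F$ is partitioned into two classes, each containing two elements of $C\cup Y$, then their spans meet in dimension at least $2$. Take a tree containing $F$, and let $t_1,\dots,t_m$ be the nodes strictly between the root and $e$. Each $E_{t_i}$ misses two elements of $Y$. Moreover $E_{t_m}$ meets $C-e$, as otherwise $e\in W_{t_m}$ and $e$ could be moved up. If $E_{t_i}\cap F=E_{t_{i+1}}\cap F$, then $W_{t_i}=W_{t_{i+1}}$, which is excluded. So $m\leq|F|$.

We may therefore pass to a subsequence along which, for every finite set of elements, the rooted subtree that it spans and the kinds of its nodes are eventually constant. The union of these subtrees is a decomposition of $M$. Each guts is already attained at a finite stage, so every inner node has a kind.

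\emph{The general case.} Apply Fact \ref{fact:adp}. Each torso is represented by its own elements together with the vectors spanning the guts of the incident edges. Circuits and cocircuits are graphic and are decomposed by stars; the other torsos are decomposed as above. Join these trees by deleting corresponding virtual leaves and making their neighbours adjacent.

Finally, suppose that several edges at a cographic or sporadic node have the same guts $W$. If these are all its edges, declare the node graphic. Otherwise move them to a new neighbour of the node. This neighbour is graphic, and the guts of the new edge lies in $W$. Doing this first for all lines and then for all $1$-dimensional spaces completes the proof.
\end{proof}

Until Section \ref{sec:main} we fix $M$ as in Lemma \ref{lem:tree}, such a decomposition, and an element $e_0$. Delete the leaf $e_0$ and make its neighbour $\rho$ the root. Define $E_t$ and $W_t$ as above, with $W_\rho:=\spn{e_0}$. Since $M$ is connected, each $W_t$ has dimension $1$ or $2$.

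The \emph{links} of an inner node $t$ are $t$ itself and its children. Functionals $y_\ell$ on the spaces $W_\ell$ of the links are \emph{consistent} if $\sum y_\ell(w_\ell)=0$ for every finitely supported family of vectors $w_\ell\in W_\ell$ with $\sum w_\ell=0$. If a finite set $X\subseteq E_t$ has its sum in $W_t$, then $X\cap E_u$ has its sum in $W_u$ for every child $u$. So consistent functionals satisfy
\begin{equation}\label{eq:patch}
y_t\Big(\sum X\Big)=\sum_u y_u\Big(\sum (X\cap E_u)\Big).
\end{equation}

For $X\subseteq E_t$ and a functional $y$ on $W_t$, let $\kappa_X(y)\in\mathbb N\cup\{\omega\}$ be the least number of elements of $X$ on which an extension of $y$ takes the value $1$. This function is subadditive in $y$, and deleting finitely many elements from $X$ changes it only by a finite amount. Put $\kappa_t:=\kappa_{E_t}$, and note that $\kappa_t(y)\geq1$ for $y\ne0$. There are at most $\lambda_t(w):=\min\{\kappa_t(y):y(w)=1\}$ disjoint $w$-sets in $E_t$.

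\begin{lemma}\label{lem:flow}
Let $X\subseteq E_t$, and let $(w_i)$ be a countable family in $W_t^\times$ such that, for every $y$, at most $\kappa_X(y)$ of its members satisfy $y(w_i)=1$. Suppose that at most two distinct vectors occur in the family, or that $\kappa_X$ takes the value $\omega$. Then $X$ contains pairwise disjoint sets $X_i$ such that $X_i$ is a $w_i$-set.
\end{lemma}
\begin{proof}
First suppose that the family consists of $n$ copies of $w$ and $n'$ copies of $w'$, with $n,n'$ finite. Take a new independent vector $\beta$, and add to $X$ the element $\beta$, together with $n$ copies of $\beta+w$ and $n'$ copies of $\beta+w'$. Every functional with value $1$ at $\beta$ has value $1$ on at least $n+n'$ other elements. By compactness this remains true when $X$ is replaced by a suitable finite subset $X_0$.

The resulting finite matroid has no $F_7^*$ minor. To see this, consider the finite subtree spanned by $t$ and $X_0$, including the edge above $t$. At each of its inner nodes take the nonzero vectors in the guts of its edges, and above $t$ take the graphic set $W_t^\times\cup\{\beta,\beta+w,\beta+w'\}$. Glue these sets by Fact \ref{fact:glue}, first along lines and then along the remaining guts.

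Fact \ref{fact:mfmc} now gives $n+n'$ circuits through $\beta$ that are otherwise disjoint. Each contains exactly one of the new copies, so their traces on $X$ are as required.

In general, call $w$ scarce if $\kappa_X(y)<\omega$ for some $y$ with $y(w)=1$. Each scarce vector occurs finitely often. At most two distinct ones occur: if $W_t$ is a line and $\kappa_X$ takes the value $\omega$, then it does so twice by subadditivity, and some vector is not scarce. Treat the scarce vectors first. For any other $w$ there are arbitrarily many disjoint $w$-sets, so we can finish greedily.
\end{proof}

\section{Requests and reductions}\label{sec:requests}

A \emph{request} at a node $t$ consists of a functional $y$ on $W_t$ and a countable set of \emph{slots}, each with a \emph{label} in $W_t^\times$. A label $w$, or a slot with that label, is \emph{odd} if $y(w)=1$ and \emph{even} otherwise. The functional describes how the desired cocircuit meets the guts, and a slot stands for a visit of a circuit to $E_t$. A request is
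\begin{itemize}
\item \emph{easy} if $\kappa_t(y)$ is finite, there are at least $\kappa_t(y)$ odd slots, and $E_t$ contains disjoint finite sets, one for each slot, whose sums are the labels;
\item \emph{free} if $\kappa_t(y)=\omega$, there are no even slots, and each odd $w$ is the label of at least $\lambda_t(w)$ slots.
\end{itemize}
A \emph{reduction} of a request at an inner node $t$ consists of requests at all children of $t$ and pairwise disjoint finite sets of their slots, called \emph{bundles}, such that:
\begin{enumerate}[label=(\roman*)]
\item the functionals at $t$ and at its children are consistent;
\item the labels in each bundle sum to a vector of $W_t^\times$, the label of the bundle;
\item each odd slot of a child lies in a bundle, and no bundle has two odd slots;
\item each even slot $\sigma$ at $t$ has its own bundle $B(\sigma)$, with the same label.
\end{enumerate}
By (i), a bundle has an odd label exactly when it contains an odd slot. The reduction is \emph{bounded} if each odd $w$ is the label of at most as many bundles as slots at $t$. Thus even slots have to be served, whereas odd slots may stay unused.

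\begin{lemma}\label{lem:assemble}
Suppose that we start with a request at $\rho$ whose functional is nonzero, and recursively choose a reduction for every request that arises and is not easy. Assume that the reduction is bounded unless the request is free. Assume also that there is no infinite sequence of even slots with $\sigma_{n+1}\in B(\sigma_n)$ for all $n$. Then the conclusion of Theorem \ref{thm:main} holds for $M$ and $e_0$.
\end{lemma}
\begin{proof}
Every element other than $e_0$ lies in $E_t$ for exactly one node $t$ with an easy request. At such a node, fix the disjoint sets $X_\sigma$ for the slots, and an extension of $y$ whose support $D_t$ in $E_t$ has size $\kappa_t(y)$. Each set belonging to an odd slot meets $D_t$. By counting, each of them contains exactly one element of $D_t$, they cover $D_t$, and the sets of the even slots avoid $D_t$. Let $D$ consist of $e_0$ and all the $D_t$. Applying \eqref{eq:patch} along the finite subtree spanned by a circuit shows that $D$ meets every circuit evenly.

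Let $\sigma$ be an even slot of a request that is not easy. Replace it by the members of $B(\sigma)$ and repeat. By König's lemma we end with finitely many even slots of easy requests. The union $X_\sigma$ of their sets avoids $D$, and its sum is the label of $\sigma$.

Now enumerate $D-e_0$ in order type at most $\omega$, and treat its elements $e$ in turn. Start with the odd slot whose set contains $e$, and declare that slot occupied. It lies in a bundle at the parent node $t$. Add the sets $X_\sigma$ of the other slots in this bundle. This gives a $w$-set in $E_t$, with $w$ odd, that meets $D$ only in $e$. Let it occupy an unoccupied slot with label $w$ at $t$, and continue upwards.

Such a slot exists. Only finitely many slots have been occupied so far, and the sets that have arrived at $t$ are disjoint and come from distinct bundles. So we can use the bound on bundles if the reduction is bounded, and the bound $\lambda_t(w)$ if the request is free. Disjointness is maintained because each slot lies in at most one bundle and each bundle serves at most one slot.

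At the root we obtain disjoint $e_0$-sets, one for each $e\in D-e_0$, meeting $D$ only in $e$. Together with $e_0$, each includes a circuit through $e_0$, which contains $e$ by parity. Finally, $D$ includes a cocircuit through $e_0$. This meets each of our circuits in a second element, and so it equals $D$.
\end{proof}

\section{Networks}\label{sec:networks}

If $W_t$ is a line, the \emph{terminals} of $t$ are the three nonzero functionals on $W_t$. Otherwise $t$ has two terminals, both standing for the unique nonzero functional. The \emph{label} of a pair of terminals is the vector on which both have value $1$. A terminal $x$ is \emph{finite} or \emph{infinite} according to $\kappa_t(x)$. A node with three terminals cannot have exactly one infinite terminal. We call it \emph{thin} if it has two and \emph{full} if it has three.

A \emph{pipe} is a class of $\aleph_1$ parallel arcs. Our sources will have countable out-degree, so a pipe never leaves the set $S$ of an orthogonal pair. The \emph{box} of $t$ consists of the terminals and a centre $o$. Each finite terminal $x$ is joined to $o$ by a $\kappa_t(x)$-valve. Each infinite terminal sends $\omega$ arcs to $o$ and receives a pipe from $o$.

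A box knows only the numbers $\kappa_t(x)$. A more accurate model will be given by a \emph{core} of $t$. This is a digraph on countably many vertices that contains the terminals of $t$ and the boxes of some children of $t$. The inner vertices of these boxes are incident with no further arcs. Apart from pipes a core has countably many arcs, and none of its pipes starts at a terminal of $t$. We shall specify a core for each thin or full node $t$ and each infinite terminal $s$ of $t$. The next two lemmas hold however this is done.

To \emph{expand} the box of a full node at $s$, replace it by the core. For a thin node, let $b$ be the other infinite terminal and $c$ the finite one. Keep the valve between $c$ and $o$, delete the other arcs of the box, and insert the core with $o$ in the role of $c$. Then add a vertex $z$, with $\omega$ arcs from $s$ to $z$ and pipes from $z$ to $b$ and to $o$.

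A \emph{network} is a digraph on countably many vertices, with a source and targets, that contains the boxes of some children of a node in the same way as a core does. Apart from pipes it has countably many arcs, no pipe starts at the source, and no inner vertex of a box is the source or a target. We may expand its boxes, then boxes created in this way, and so on transfinitely. At limit steps we keep everything that is eventually present. Only countably many vertices can ever be created.

\begin{lemma}\label{lem:solve}
Every network can be expanded to a digraph with an orthogonal pair $(\mathcal Q,S)$ such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} if an unexpanded box with three terminals has exactly one of them in $S$, then that terminal is finite;
\item\label{S2} every expansion took place at a terminal in $S$;
\item\label{S3} every non-target of countable out-degree that receives infinitely many arcs from $S$ belongs to $S$.
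\end{enumerate}
\end{lemma}
\begin{proof}
We use waves, as in \cite{Ah87,AB09}. Here a wave is a set $S$ containing the source and no target, together with arc-disjoint trails from the source, one for each arc leaving $S$, ending with that arc and otherwise staying in $S$. We construct an increasing sequence of waves, starting with the source alone. The trail of an arc will not change while that arc exists and leaves $S$. Hence at limit steps the union is again a wave.

Given a wave, contract $S$ to the source and apply Fact \ref{fact:ab}. Prefix the resulting paths with the trails of the wave. This gives a set $S'\supseteq S$ and arc-disjoint trails to the targets, each leaving $S'$ exactly once and together using all arcs that leave $S'$. If $S'$ satisfies \ref{S1} and \ref{S3}, we shorten the trails to paths and stop. Otherwise we cut them off where they leave $S'$, obtaining a wave on $S'$, and repair one violation.

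If a vertex violates \ref{S3}, add it to $S'$. Infinitely many trails end there, and we prolong them by its arcs that leave the enlarged set.

If a box violates \ref{S1} with the terminal $s\in S'$, then its centre is outside $S'$, because it sends a pipe to another infinite terminal. Expand the box at $s$. The only deleted arcs that lay on trails are the $\omega$ arcs from $s$ to the centre. Removing them leaves infinitely many trails ending at $s$. The new vertices are kept outside $S'$. So the new arcs leaving $S'$ all start at $s$, there are countably many of them, and we can again prolong the trails.

Every round adds a vertex to the wave or expands a box, so the process stops after countably many rounds.
\end{proof}

We call the outcome a \emph{solved network}. The \emph{gadget} of $t$ is what has become of the box of $t$, and we likewise keep the name core for what has become of a core. Every arc lies in only finitely many gadgets. A \emph{passage} through a gadget or core is a maximal nontrivial subpath, inside it, of a member of $\mathcal Q$. It joins two distinct terminals and receives the label of this pair. The request \emph{read off} the gadget or core has the passages as its slots and the sum of the terminals in $S$ as its functional. The odd passages are those that leave $S$.

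\begin{lemma}\label{lem:read}
If the request read off the gadget of $t$ is neither easy nor free, then the box of $t$ has been expanded and the following hold. The request read off the core has the same functional, which is nonzero, and at most as many slots of each odd label. Each even passage through the gadget contains a passage through the core with the same label. If $t$ is thin, then $s\in S$ and $b\notin S$.
\end{lemma}
\begin{proof}
Let $y$ be the functional. At most $\kappa_t(x)$ passages have an end at the terminal $x$. If all terminals are finite, then by Observation \ref{obs:valve} none of them is both the start of a passage and the end of one, so at most two labels occur. Hence Lemma \ref{lem:flow} always provides disjoint sets for the slots. In particular the request is easy if $y=0$. Assume that $y\ne0$.

Suppose that the box is unexpanded, and let $x$ be a terminal that is alone on its side of $S$, so that $x$ stands for $y$. Assume first that $x$ is finite. If $S$ separates $x$ from $o$, then there are $\kappa_t(x)$ odd passages. Otherwise $S$ separates $o$ from all other terminals, and there are at least that many by subadditivity. So the request is easy. Now assume that $x$ is infinite. By \ref{S1} we may take $x$ to be the only terminal outside $S$. Then $o\notin S$, all passages are odd, and $\kappa_t(x')$ of them start at each other terminal $x'$. So the request is free.

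For an expanded full node the gadget is the core. It remains to consider an expanded thin node, where $s\in S$ by \ref{S2}.

Suppose that $b\in S$. Then $z\in S$, as otherwise infinitely many paths would have to leave the gadget through $c$. Hence $o\in S$. Since $y\neq0$ we have $c\notin S$, so the valve carries $\kappa_t(c)$ odd passages and the request is easy.

Suppose that $b\notin S$. Then $z\notin S$, so there are infinitely many passages from $s$ to $b$. If $S$ separates $c$ from $o$, then the remaining passages are $\kappa_t(c)$ odd ones through the valve, and the request is free. Otherwise the two functionals agree. An even passage through the gadget avoids $z$, so it consists of a traversal of the valve and a passage through the core. An odd passage through the core with an end at $o$ extends through the valve to $c$, since a path coming from $z$ has already left $S$. The assertions follow.
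\end{proof}

A request read off a gadget that is neither easy nor free is called \emph{pending}; we regard the solved network as part of its data. A request is \emph{good} if it is easy, free or pending. At a leaf every good request is easy. The next proposition is what remains to be proved.

\begin{proposition}\label{prop:local}
The cores can be chosen so that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every free request has a reduction to good requests.
\item If a gadget has a pending request, then the request read off its core has a bounded reduction to good requests. In it, for each even passage $\sigma$, every member of $B(\sigma)$ is either a slot of an easy request, or a subpath of $\sigma$ that is a slot of a request read off the same solved network.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for graphic and sporadic nodes]
Let $t$ be graphic. The nonzero vectors in the spaces of its links are the edges of a graph whose cycles are the circuits. The space of a link is an edge or a triangle of this graph. We identify its vertices with the terminals of the link, so that each edge is the label of its ends. The core consists of the vertices of the graph and the boxes of all children.

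In a solved network, give the children the requests read off their gadgets. All the functionals, including the one read off the core, are restrictions of the indicator of the cut defined by $S$, so they are consistent. Each passage through the core is a concatenation of passages through gadgets of children, and we let these form a bundle. This proves (b). For (a), make the core into a network, with a terminal standing for $y$ as the source and the other terminals as targets. Solve it and use the same reduction.

Let $t$ be sporadic. It has two terminals, so only (a) is at issue. The vectors of the links form a finite matroid with no $F_7^*$ minor, in which we distinguish the vector of $t$. For $k\in\mathbb N$, give the vector $w$ of a child $u$ capacity $\lambda_u(w)$ if this is finite and capacity $k$ otherwise, and apply Fact \ref{fact:mfmc}. Along a subsequence the cocircuit is constant, and the multiplicity of each circuit is constant or tends to infinity. Take the limit packing. Each of its members gives a slot to each child that it uses, and these slots form a bundle. A child gets the nonzero functional exactly when it lies in the cocircuit. By Lemma \ref{lem:flow}, all these requests are easy or free.
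\end{proof}

\section{The geometry of a cographic node}\label{sec:geometry}

In this section and the next, $t$ is a fixed cographic node. A link $\ell$ whose space is a line has three \emph{ports}, carrying its three nonzero vectors. Any other link has two ports, both carrying its nonzero vector. Write $w_i$ for the vector of the port $i$, and $w_\ell(U)$ for the sum of the vectors of those ports of $\ell$ that lie in $U$. Thus $w_\ell(U)\neq0$ exactly when $U$ \emph{splits} $\ell$, that is, contains some but not all of its ports.

An \emph{edge} is a pair $ij$ of ports of one link. Let $y_{ij}$ be the functional with value $1$ on $w_i$ and $w_j$. Then $y_{ij}(w_\ell(U))=1$ exactly when $U$ separates $i$ from $j$.

\begin{lemma}\label{lem:space}
The ports can be placed at points of a compact, metrizable, totally disconnected space $\Omega$ so that the families $(w_\ell(U))_\ell$, for clopen $U\subseteq\Omega$, are precisely the finitely supported families with sum zero. In particular, a clopen set splits only finitely many links.
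\end{lemma}
\begin{proof}
A \emph{model} of a finite set of links is a partition of their ports such that the unions of classes yield precisely the families with sum zero. Models exist. Take the graph $G$ of a basic set for these links. Their spaces are distinct, and each line among them is a star. Detach the three edges of each such star from its centre, and let the loose ends be the ports. The ports of any other link are the ends of its edge. Put two ports in the same class if they are connected by edges that belong to no link with two ports.

Let $U$ be a set of vertices of the new graph. The edges leaving $U$ and the edges at the loose ends in $U$ add up, modulo $2$, to a cut of $G$. So unions of classes yield zero sums. Conversely, the nonzero members of a family $(w_\ell)$ with sum zero add up, as edges, to a cut of $G$. Put the loose ends of each star $\ell$ on the side of their former centre, except the one on $w_\ell$. The edges between the two sides are now just the nonzero $w_\ell$ of links with two ports, and we obtain the given family.

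Merging the classes that meet one link and then forgetting that link turns a model into a model. So König's lemma gives compatible models for an increasing sequence of finite sets exhausting the links. Consider the sets of ports that split finitely many links and induce unions of classes in almost all of these models. They form a Boolean algebra and yield zero sums. By König's lemma again, every finitely supported family with sum zero is obtained from one of them. Take a countable subalgebra that still has this property, and let $\Omega$ be its Stone space.
\end{proof}

The \emph{length} of an edge $ij$ of a child $u$ is $\kappa_u(y_{ij})$, and the edge is \emph{short} if its length is finite. The components of the graph on $\Omega$ formed by the short edges are the \emph{galaxies}. Given a set $\mathcal R$ of children, the components that remain after deleting their edges are the \emph{cells}. We write $d$ for the distance in the remaining graph; it is infinite between different cells. An integer-valued function $h$ is \emph{Lipschitz} if $|h(x)-h(z)|\leq d(x,z)$ for all $x,z$ in its domain. Only finitely many galaxies or cells meet both a given clopen set and its complement.

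\begin{observation}\label{obs:galaxy}
Two ports $p,q$ of $t$ lie in the same galaxy if and only if $\kappa_t(y_{pq})$ is finite.
\end{observation}
\begin{proof}
An extension of $y_{pq}$ with finite support in $E_t$ vanishes on the spaces of almost all children, and on each of the others it is the functional of a short edge. Every clopen set separates an even number of the pairs consisting of these edges and $pq$. Hence these edges contain a path from $p$ to $q$. Conversely, such a path defines functionals at the children that are consistent with $y_{pq}$, by Lemma \ref{lem:space}. Extensions with finite support combine by \eqref{eq:patch}.
\end{proof}

The next lemma extends a family of cuts from a subspace to all of $\Omega$ without overloading any child.

\begin{lemma}\label{lem:extend}
Fix $\mathcal R$. Let $Z\subseteq\Omega$ be closed and let $h\colon Z\to\mathbb Z$ be Lipschitz. Let $(J_n)$ be a countable family of relatively clopen subsets of $Z$. Suppose that, for every cell $\Gamma$, each $J_n$ that splits $Z\cap\Gamma$ splits it into $\{h\leq m\}$ and $\{h>m\}$, with different integers $m$ for different $n$. Then there are clopen sets $U_n\subseteq\Omega$ with $U_n\cap Z=J_n$ such that, for every child $u\notin\mathcal R$, there are pairwise disjoint $w_u(U_n)$-sets in $E_u$.
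\end{lemma}
\begin{proof}
We treat the sets one at a time, ignoring the children in $\mathcal R$. After each step we delete the finitely many elements used and compute the lengths from what remains of the sets $E_u$. The cells do not change, and at any time only finitely many edges have length $0$. It suffices to treat one set $J$ in such a way that $h-1_J$ is Lipschitz for the new lengths, for then the other sets satisfy the hypothesis with $h-1_J$.

We begin with a remark on distances. Take finer and finer partitions of $\Omega$ into finitely many clopen sets, with mesh tending to $0$, and contract their classes. The distances in these finite graphs converge to $d$. Indeed, paths from $x$ to $z$ of bounded length have boundedly many edges. Along a subsequence their number of edges is constant, the $k$th edges are all equal or all different, and their ends converge. The two ends of pairwise different edges have the same limit. So the constant edges form a walk from $x$ to $z$. Consequently, $d$-balls of finite radius are closed, and each Lipschitz function on a finite set extends to a continuous Lipschitz function on $\Omega$.

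We claim that there are a clopen set $U$ with $U\cap Z=J$ and a Lipschitz extension $\psi$ of $h$ to $\Omega$ such that
\begin{equation}\label{eq:compatible}
\psi(x)<\psi(z)\quad\text{for every short edge $xz$ with $x\notin U$ and $z\in U$.}
\end{equation}
Here we have first changed the sign of $h$ and added a constant, cell by cell, so that $J\cap\Gamma=\{h\geq1\}\cap\Gamma$ whenever $J$ splits $Z\cap\Gamma$. Call such cells mixed.

Start with any clopen $U_0$ such that $U_0\cap Z=J$, and any Lipschitz extension $\psi$. Let $\partial$ be the finite set of ports of links split by $U_0$. Declare each remaining cell high or low, so that high cells meet $U_0$ and miss $Z\setminus J$, while low cells meet $\Omega\setminus U_0$ and miss $J$. A point of $\partial$ is low if its cell is low, or if its cell is mixed and $\psi\leq0$ there. Otherwise it is high.

We first work inside $U_0$. Temporarily add constants on the low cells so that $\psi\leq0$ at their points in $\partial$. At the points $x\in U_0$ in low or mixed cells, replace $\psi(x)$ by
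\[
\min\{\psi(z)+d(z,x):z\in\partial\cup J\}.
\]
This is finite, since the cell of $x$ meets $\partial$. The function stays Lipschitz and is unchanged on $\partial\cup Z$. Let $L$ be the set of these points $x$ at which now $\psi(x)\leq0$. It is the intersection of $U_0$ with finitely many balls, so it is closed, and it misses $J$. Choose a clopen $V$ with $L\subseteq V\subseteq U_0\setminus J$. Let $\partial'$ consist of $\partial$ and the ports of the links split by $V$. Temporarily add constants on the high cells so that $\psi\geq1$ at their points in $\partial'$.

On $V$, replace $\psi$ by a continuous Lipschitz function that agrees with it on $\partial'$. The result is Lipschitz. Remove from $U_0$ the clopen set of points of $V$ where $\psi\leq0$. Since $\psi\geq1$ on $(\partial'\cap U_0)\setminus V$, condition \eqref{eq:compatible} holds for the edges inside $U_0$. The points of $\partial\cap U_0$ that were removed are exactly the low ones. Now subtract the temporary constants, which affects no difference within a cell.

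Do the same in $\Omega\setminus U_0$ with high and low interchanged, this time adding points, and call the resulting set $U$. An edge between $U_0$ and its complement has both ends in $\partial$. If $U$ separates them, then one is low and the other high, so their cell is mixed and \eqref{eq:compatible} holds. This proves the claim.

Let $u$ be a child split by $U$. There is a finite family in $W_u^\times$ that contains $w_u(U)$, has at most two distinct members, and for each short edge $ij$ of $u$ has exactly $|\psi(i)-\psi(j)|$ members with $y_{ij}=1$. If all edges of $u$ are short, take the nonzero vectors $w_u(\{\psi>m\})$, which include $w_u(U)$ by \eqref{eq:compatible}. If none is short, take $w_u(U)$ alone. If $u$ is thin with short edge $ij$, take $|\psi(i)-\psi(j)|$ copies of $w_u(U)$ when $U$ separates $i$ from $j$, and otherwise that many copies of $w_i$ together with $w_u(U)$.

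Realise this family by Lemma \ref{lem:flow}, and use one of its $w_u(U)$-sets. The other sets are not deleted, and they show that $\psi-1_U$ is Lipschitz for the new lengths.
\end{proof}

A path, ray or double ray in a cell is \emph{geodesic} if each finite subpath is a shortest one. Every ray converges in $\Omega$, since a clopen set separates the ends of only finitely many edges.

\begin{lemma}\label{lem:geodesic}
Any two distinct points $x,z$ in the closure of a cell are joined by a geodesic in that cell, which ends at, or converges to, $x$ and $z$.
\end{lemma}
\begin{proof}
Take shortest paths $Q_n$ in the cell whose ends converge to $x$ and $z$. Pass to a subsequence along which each edge is either eventually absent or eventually present, and the direction and order of the latter, persistent, edges stabilise. Every clopen set separating $x$ from $z$ is crossed by a persistent edge. Let $a,a'$ be ends of persistent edges. There are finitely many persistent edges between them, and these cross every clopen set separating $a$ from $a'$, so they contain an $a$--$a'$ path. This path is not shorter than $aQ_na'$, and hence equals it for large $n$. So the persistent edges form a geodesic. For each vertex $a$ of it, each clopen set separating $x$ from $a$ is crossed by a persistent edge before $a$. Thus the geodesic starts at or converges to $x$, and the same holds for $z$.
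\end{proof}

Let $p,q$ be ports of $t$ in different galaxies. A \emph{route} from $p$ to $q$ consists of a closed set $\Theta\subseteq[0,1]$ containing $0$ and $1$, with the following data. The elements of $\Theta$ carry distinct \emph{stations}, each of which is a point of $\Omega$ or a child of $t$; the stations at $0$ and $1$ are $p$ and $q$. The \emph{marks} of a station are the point itself or the ports of the child. The \emph{gaps}, that is, the components $I$ of $[0,1]\setminus\Theta$, carry distinct galaxies $\Gamma_I$. We require:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $\tau_n\to\tau$ in $\Theta$ and $\tau_n\ne\tau$, then the station at $\tau$ is a point, and the marks at $\tau_n$ converge to it.
\item\label{R2} Each end of a gap $I$ has a mark in the closure of $\Gamma_I$, and in $\Gamma_I$ itself if that end is a child. No other station has a mark in $\Gamma_I$.
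\item\label{R3} If two stations have marks in a common galaxy, then they are the ends of a gap $I$, and both have marks in $\Gamma_I$.
\end{enumerate}
By \ref{R1}, a station that is a child has a gap on each side. When a route is given, cells refer to the set $\mathcal R$ of these children.

\begin{lemma}\label{lem:route}
There is a route from $p$ to $q$.
\end{lemma}
\begin{proof}
Attach to $\Omega$, for each child, a topological star joining a new centre to its ports. The sets of ports have diameters tending to $0$, so this can be done in such a way that the space is compact and metrizable. A clopen subset of $\Omega$ separating $p$ from $q$ splits $t$, and hence splits a child. So $p$ and $q$ lie in the same component, and Fact \ref{fact:arc} gives an arc from $p$ to $q$. Let $\Theta_0$ be the set of parameters at which it visits $\Omega$ or a centre, with the corresponding stations. Then \ref{R1} holds.

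Enumerate the galaxies that contain ports as $\Gamma_1,\Gamma_2,\dots$. Let $I_n$ be the open interval between the infimum and the supremum of the positions in $\Theta_{n-1}$ with a mark in $\Gamma_n$; it may be empty. Put $\Theta_n:=\Theta_{n-1}\setminus I_n$ and $\Theta:=\bigcap\Theta_n$. If two of these intervals meet, then the later one contains the earlier. The ends of a nonempty $I_n$ have marks in the closure of $\Gamma_n$, and in $\Gamma_n$ itself if they are children.

There is no infinite strictly increasing chain of these intervals. Otherwise the ends of its union would carry two distinct points, and a clopen set separating them would split infinitely many galaxies. Also, every gap of $\Theta_0$ lies in some $I_n$, because its two ends share a mark. So the gaps of $\Theta$ are the maximal intervals $I_n$.

Assign to each gap $I$ a galaxy $\Gamma_n$ with $I_n=I$, choosing one that contains marks of both ends whenever possible. The stations of $\Theta$ with marks in $\Gamma_n$ lie at the ends of $I_n$, and there is at most one if $I_n$ is empty. This gives \ref{R2} and \ref{R3}.
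\end{proof}

Now let $t$ have three ports $p,q,r$. A route from $p$ to $q$ \emph{avoids} $r$ if the galaxy of $r$ contains no mark and is not assigned to a gap. It \emph{forks} if it has a last gap, beginning at a child $v$ with ports $i,j,l$, such that:
\begin{itemize}
\item $j$, $l$ and $q$ are the only marks in the galaxies of $q$ and $r$;
\item $j$ lies in the cell of $q$, and $l$ lies in the cell of $r$, and these cells are different.
\end{itemize}

\begin{lemma}\label{lem:cases}
If $t$ is thin, with $q$ and $r$ in one galaxy, then for every route from $p$ to $q$ either $q$ and $r$ lie in one cell or the route forks. If $t$ is full, then either some route between two of its ports forks, or two of its ports are each avoided by a route between the other two.
\end{lemma}
\begin{proof}
Suppose that $t$ is thin and that $q,r$ lie in different cells. Then a path between them uses a short edge $jl$ of a station $v$. By \ref{R3}, $v$ is at the beginning of the last gap, and no station except $v$ and $q$ has a mark in this galaxy. By \ref{R2}, the third port of $v$ lies in the galaxy of the preceding gap, which is a different one. So the route forks.

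Let $t$ be full. We may assume that some route from $p$ to $q$ does not avoid $r$. Let $\Gamma$ be the galaxy of $r$. Let $\alpha$ be the least position that has a mark in $\Gamma$ or is an end of a gap with galaxy $\Gamma$; then $\alpha<1$. Keep the route up to $\alpha$, and finish it with a gap with galaxy $\Gamma$ and the station $r$. This is a route from $p$ to $r$.

If it does not avoid $q$, then \ref{R2} and \ref{R3} show that $(\alpha,1)$ was a gap of the original route, whose galaxy contains $q$ and a mark $j$ at $\alpha$. So $\Gamma$ was assigned to no gap, and there is a mark $l\in\Gamma$ at $\alpha$. Thus the station at $\alpha$ is a child, its third port lies in the galaxy of the preceding gap, and the original route forks. In the same way, either the reversed route forks or some route from $q$ to $r$ avoids $p$.
\end{proof}

\section{Reductions at cographic nodes}\label{sec:cographic}

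We now prove Proposition \ref{prop:local} for $t$. The functionals will come from a set $P$ of edges that follows a route, and the bundles from cuts of $\Omega$. The cuts are first prescribed on a closed set $Z$, where we call them \emph{jobs}, and then extended by Lemma \ref{lem:extend}.

\begin{observation}\label{obs:converter}
Let $F_{00},F_{01},F_{10},F_{11}\in\mathbb N$ satisfy $F_{00}+F_{11}\leq F_{01}+F_{10}$. There is a finite digraph on $\{s,b,a,a'\}$, with no arc into $s$ or out of $b$, in which exactly $F_{1_S(a)1_S(a')}$ arcs leave each set $S$ with $s\in S$ and $b\notin S$.
\end{observation}
\begin{proof}
Take $F_{01}+F_{10}-F_{00}-F_{11}$ arcs from $a$ to $a'$. Adding arcs from $s$ to $\{a,a'\}$ and from $\{a,a'\}$ to $b$ gives the right values up to a constant. If they are too small, add arcs from $s$ to $b$. If they are too large by $k$, reverse $k$ arc-disjoint $s$--$b$ paths, which exist by Menger's theorem. Then delete the arcs into $s$ and out of $b$.
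\end{proof}

\subsection{The construction along a route}\label{subs:construction}
Fix a route from $p$ to $q$. The \emph{active} cells of a gap $I$ are the cells containing marks of both its ends. Such a cell exists if $\Gamma_I$ contains marks of both ends, since a shortest path between the two sets of marks uses no edge of a station. Otherwise one end is a point outside $\Gamma_I$. Then $\Gamma_I$ is a cell, or a union of two cells each containing a port of the other end. In this case we declare active one of these cells whose closure contains that point.

By \ref{R2} and \ref{R3}, no galaxy contains active cells of two gaps, and the active cells of $I$ contain marks only of the ends of $I$. A station that is a child has ports in active cells on both sides, and therefore at most two on either side. Hence a gap is either \emph{single}, with one active cell, or \emph{double}, with two. Both ends of a double gap are children with one port in each active cell. A cell that is not active contains at most one mark.

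For each gap we shall select a geodesic across it and define a Lipschitz function $h$ on the relevant points of its active cells. Let $Z$ consist of all marks and all vertices of these geodesics, with $h=0$ outside the active cells. The \emph{place} of a point of $Z$ is the gap for which its cell is active, or its station if there is none. A job \emph{at} a place contains all points of $Z$ with later places and none with earlier places. So we only have to say which points with that place it contains.

\subsubsection*{Single gaps}
Let $j_0,j_1$ be the marks of the left end in the active cell, and let $q_0,q_1$ be those of the right end. A mark is repeated if there is only one.

An end may also be a point outside the cell. We then take, by Lemma \ref{lem:geodesic}, a geodesic ray $x_1x_2\dots$ converging to it. For any $z$ in the cell, $d(z,x_k)-d(x_1,x_k)$ is non-increasing and bounded below. So, after dropping an initial segment, $d(z,x_k)=d(z,x_1)+d(x_1,x_k)$ for all $k$ and for the marks $z$ of the other end in the cell. We use $x_1$ in place of the missing mark and call the ray a \emph{tail}. If both ends are outside the cell, we divide a geodesic double ray between them into two tails at a vertex.

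Choose the indices so that $F_{\varepsilon\varepsilon'}:=d(j_\varepsilon,q_{\varepsilon'})$ satisfies the inequality of Observation \ref{obs:converter}; interchanging $j_0$ and $j_1$ if necessary is enough. We call the resulting digraph the \emph{converter}.

If $j_0\ne j_1$, then the left end is a child $v$ with a third port $i$, and we attach its box. The terminal $y_{ij_0}$ receives $\omega$ arcs from $s$. The terminal $y_{ij_1}$ sends a pipe to $b$. The terminal $y_{j_0j_1}$ is joined to $a$ by a $k$-valve, where $k$ exceeds the number of arcs of the converter. If $q_0\ne q_1$, attach the box of the right end to $s$, $b$ and $a'$ in the same way. Solve this network, with source $s$ and target $b$, and give the attached children the requests read off their gadgets.

Put $j:=j_{1_S(a)}$ and $j':=q_{1_S(a')}$, and let $l$ and $l'$ be the points with the other indices. Select a shortest path from $j$ to $j'$, of length $\Delta$ say, together with the tails.

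Suppose that $v$ is attached. Then $y_{ij_0}\in S$ by \ref{S3}, and $y_{ij_1}\notin S$. The valve is too large for $S$ to separate its ends. So the functional of $v$ is $y_{ij}$. The passages through $v$ with an end at the valve have the odd label $w_j$ or the even label $w_l$. We call the former \emph{demands} and the latter \emph{offers}. No passage ends at $y_{ij_0}$ or starts at $y_{ij_1}$. Hence the paths of the demands enter the converter at $a$ if $a\notin S$, and leave it there if $a\in S$, while those of the offers run the other way. By Observation \ref{obs:valve}, demands and offers do not both occur. Let $g$ be the number of demands minus the number of offers, with $g=0$ if no box is attached. Define $g'$ at $a'$ in the same way.

The net flow out of $S$ along the arcs of the converter is $\Delta$. Moving $a$ to the other side adds $g$ to it, and moving $a'$ adds $g'$. Therefore
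\begin{equation}\label{eq:net}
\Delta+g\leq d(l,j'),\qquad \Delta+g'\leq d(j,l'),\qquad \Delta+g+g'\leq d(l,l').
\end{equation}
Write $g^+:=\max\{g,0\}$, and on the selected path and at $l,l'$ put
\begin{equation}\label{eq:potential}
h(x):=\max\{-g^+,\ \Delta-d(x,j'),\ \Delta+g'-d(x,l')\}.
\end{equation}
This function is Lipschitz. By \eqref{eq:net} and the triangle inequality,
\[
h(j)=0,\qquad h(j')=\Delta,\qquad -g^+\leq h(l)\leq -g,\qquad g'\leq h(l')-\Delta\leq g'^+.
\]
Continue $h$ at unit speed, downwards along a left tail and upwards along a right tail. By the choice of the tails it stays Lipschitz. The jobs at the gap are the sets $\{h>m\}$, for the following integers $m$:
\begin{itemize}
\item those that split an edge of the selected geodesic, including the tails;
\item those with $-g\leq m<0$, one for each demand on the left;
\item those with $\Delta\leq m<\Delta+g'$, one for each demand on the right.
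\end{itemize}
The jobs of the second kind are exactly the jobs at this gap that split $v$ with vector $w_j$. At most $(-g)^+$ jobs split $v$ with vector $w_l$. So we can assign to each job splitting $v$ its own demand or offer, with the correct label, using all demands. The same holds on the right.

\subsubsection*{Double gaps}
Let the ends be $v$ and $v'$, with ports $i,j,l$ and $i',j',l'$, where $j,j'$ lie in one active cell and $l,l'$ in the other. Form a network from their boxes by putting
\[
y_{ij}=y_{i'j'}=s,\qquad y_{il}=y_{i'l'}=b,\qquad y_{jl}=y_{j'l'}=a.
\]
Add $d(j,j')$ arcs from $s$ to $a$ and $d(l,l')$ arcs from $a$ to $b$, numbering each class from $0$. Solve the network, with source $s$ and target $b$, and read off the requests for $v$ and $v'$. Select a shortest $j$--$j'$ path if $a\notin S$ and a shortest $l$--$l'$ path if $a\in S$. Let $h$ be the distance from $j$ in the first cell and from $l$ in the second.

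A member of $\mathcal Q$ that is not a single passage consists of two parts meeting at $a$, and it gives one job. In the first cell, this job contains everything if the first part passes through $v$, nothing if it passes through $v'$, and $\{h>m\}$ if it is arc number $m$. In the second cell, the second part decides in the same way. The job splits $v$ or $v'$ exactly when the path has a passage through it, and the vector is the label of that passage. We assign these passages to the job.

\subsubsection*{Stations}
Let $v$ be a station that is a child. If it was attached to the network of a gap, then the only odd passages not yet assigned are those with label $w_i$, where $i$ is its port on the other side. Take one job at $v$ for each of them.

Otherwise $v$ has one port in an active cell on each side, say $i$ and $j$. They lie in different galaxies. Give $v$ the free request with functional $y_{ij}$ and $\omega$ slots of each odd label. Take one job at $v$ for each slot. If $v$ has a third port, include it in the job or not, so as to produce the label.

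\subsubsection*{The reduction}
We check that $Z$ is closed and that the jobs are clopen in it. A sequence of distinct points of $Z$ has a subsequence that runs along a tail, or whose places converge strictly monotonically to some $\tau\in\Theta$. In the first case it converges to an end of the gap. In the second it converges to the point at $\tau$, by \ref{R1} and because a clopen set splits only finitely many cells. A job at a gap excludes the left end of the gap and includes the right end, whenever these are points. So in both cases a job contains the limit if and only if it contains almost all of the subsequence.

Let $P$ consist of the edges of the selected geodesics and, for each station that is a child, the edge of its functional. This edge joins the ends of the two adjacent geodesics. Give each child that is not a station the sum of the functionals of its edges in $P$.

Let $U\subseteq\Omega$ be clopen. By \ref{R1} and compactness, as we run through $\Theta$ the side of $U$ changes only finitely often, and each time it changes across a gap or at a child. Across a gap it changes exactly when the geodesic crosses $U$ an odd number of times. So $P$ crosses $U$ an odd number of times exactly when $U$ separates $p$ from $q$. By Lemma \ref{lem:space}, the functionals are consistent with $y_{pq}$.

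Now extend the jobs to sets $U_n$ by Lemma \ref{lem:extend}. A child $u$ that is not a station gets a slot with label $w_u(U_n)$ for each $U_n$ that splits it. These slots, together with the slots of stations assigned to the job, form the bundle of the job. Its label is $w_t(U_n)$.

Each job crosses exactly one edge of $P$, so each bundle has exactly one odd slot. Every odd slot lies in a bundle. Each edge of a selected geodesic is crossed by as many jobs as its length, so by subadditivity the requests of the children that are not stations are easy. We have obtained a reduction to good requests of any request with functional $y_{pq}$ and no even slots. In view of Observation \ref{obs:galaxy} and Lemma \ref{lem:route}, this proves Proposition \ref{prop:local}(a).

\subsection{The cores}
It remains to define the core of a thin or full $t$ and to prove Proposition \ref{prop:local}(b). If $t$ is thin, name its ports so that $s=y_{pq}$ and $b=y_{pr}$, and fix a route from $p$ to $q$. By Lemma \ref{lem:cases} there are three cases. In each of them the core depends only on routes and distances, and not on any solved network.

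\subsubsection*{Case 1: $t$ is thin, and $q,r$ lie in one cell}
If the galaxy of $q$ is assigned to a gap, then this is the last gap, it is single, and its active cell contains $q$ and $r$. Otherwise that galaxy contains no other mark, and we append a formal last gap with this galaxy as its active cell and $q$ as its left end. In both situations we treat $q_0:=q$ and $q_1:=r$ as the marks of the right end.

Build the converter of this gap and attach its left end as before. On the right, join $a'$ by the same large valve to the terminal $y_{qr}$ of $t$. Add $\omega$ arcs from $s$ to $b$, which are not counted in the converter. This digraph is the core.

Suppose that the gadget of $t$ has a pending request, so that $s\in S$ and $b\notin S$. Carry out the construction of Subsection \ref{subs:construction}, but at the last gap use the given solved network. The functional read off the core is $y_{pj'}$, and $P$ runs from $p$ to $j'$. On the right, let the demands be the even passages through the core, and let the offers be the odd passages with an end at $y_{qr}$. Their labels are $w_{l'}$ and $w_{j'}$ respectively. No arc of the core enters $s$ or leaves $b$, so demands and offers run at $a'$ in the same directions as before. Hence they do not both occur, and \eqref{eq:net} holds. The jobs are still clopen, since a point of the last active cell is isolated in $Z$ unless it is the left end.

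The jobs with $\Delta\le m<\Delta+g'$ now cross no edge of $P$ and have label $w_{l'}$. They provide the bundles of the even passages. At most $(-g')^+$ jobs have label $w_{j'}$. All others have label $w_p$, for which there are $\omega$ slots. So the reduction is bounded.

It remains to match the even passages with their jobs correctly. The bundle of such a job consists of slots of easy requests, together with an offer of $v$ if $h(l)>m$. By \eqref{eq:potential}, at most $(g'-d(l,l'))^+$ of these jobs need an offer. On the other hand, an even passage that contains no offer of $v$ runs inside the converter, from $a'$ to $b$ if $a'\notin S$, and from $s$ to $a'$ if $a'\in S$. So it uses one of the $d(l,l')$ arcs of the converter that leave the set obtained from $S$ by moving both $a$ and $a'$. Thus at least $g'-d(l,l')$ even passages contain an offer. We assign each job that needs an offer to such a passage and give it the offer contained in that passage. The other assignments are made afterwards. This proves (b).

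\subsubsection*{Case 2: a route from $p$ to $q$ forks}
Let $v,i,j,l$ be as in the definition. Let $k$ be the distance from $i$ to $p$ along short edges, with $k=\omega$ if they lie in different galaxies. The core contains the box of $v$, with $y_{ij},y_{il},y_{jl}$ identified with $y_{pq},y_{pr},y_{qr}$. In addition, the pairs of terminals with labels $w_q$, $w_r$ and $w_p$ are joined by $d(j,q)$, $d(l,r)$ and $k$ many $1$-valves respectively, numbered from $0$. In a solved network, a passage through the core consists of one or two \emph{parts}, each of which passes through $v$ or through one of these valves. Give $v$ the request read off its gadget.

Suppose first that $k$ is finite or that the functional is $y_{qr}$. We apply Lemma \ref{lem:extend} with $\mathcal R=\{v\}$; this does not change the cells of $q$ and $r$. Take three \emph{wires}: shortest paths from $j$ to $q$, from $l$ to $r$, and from $i$ to $p$. If $k=\omega$, the third wire is just the set $\{i,p\}$. No cell meets two wires. Let $Z$ be their vertex set and let $h$ be the distance from the port of $v$, with $h(p)=0$ if $k=\omega$. Let $P$ consist of the edge of the functional of $v$ and the two wires at its ends.

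Each part gives a job. For a passage through $v$, it is the wire at the port that carries its label. For valve number $m$, it is the set $\{h>m\}$ in the corresponding wire, or $\{p\}$ if this is the third wire and $k=\omega$. The job of a part crosses one edge of $P$ if the part leaves $S$, and none otherwise. All valves belonging to the two wires in $P$ are traversed, so each edge of these wires is crossed as often as its length. As before, the children other than $v$ get easy requests. The bundle of a passage consists of the slots belonging to its parts, and it has the label of that passage. This proves (b).

Now suppose that $k=\omega$ and that the functional is $y_{pq}$ or $y_{pr}$. Use the construction of Subsection \ref{subs:construction} at all places before $v$, and add the first two wires to $Z$ as the last place. Their points are isolated in $Z$. The set $P$ follows the route to $i$ and then continues through $v$ and along one wire. Define jobs for the parts as above, except that a passage through $v$ with label $w_i$ gives the union of the two wires, and the valves with label $w_p$ give no jobs of their own.

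Each of these $\omega$ valves lies on its own odd passage. The jobs at the places before $v$ all have label $w_p$, and we assign them injectively to these valves. Discard the passages whose valve receives no job; they contain no odd slot of $v$. The remaining passages give the bundles, and (b) follows.

\subsubsection*{Case 3: $t$ is full, and each of $q$ and $r$ is avoided by a route}
The core consists of $\omega$ many $1$-valves between the terminals with label $w_q$, and as many between those with label $w_r$.

If the functional is $y_{qr}$, then there are no even passages and $\omega$ passages of each odd label. So the reduction of Subsection \ref{subs:construction} is bounded.

By symmetry it remains to consider $y_{pq}$. There are infinitely many odd passages, so some odd label $w$ has $\omega$ slots. Use a route from $p$ to $q$ that avoids $r$, and add $r$ to $Z$. It is isolated in $Z$ and is the only point of $Z$ in its cell. Put $r$ into all jobs or into none, so that they all have label $w$. For each even passage, add a job $\{r\}$. This job has label $w_r$, crosses no edge of $P$ and splits no station, so its bundle consists of slots of easy requests. This completes the proof of Proposition \ref{prop:local}.\qed

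\section{The max-flow min-cut theorem}\label{sec:main}

\mainthm
\begin{proof}
Suppose first that $M$ is countable. We may pass to the component of $e_0$, and the statement is trivial if this has at most two elements. So the preceding sections apply. Give $\rho$ the nonzero functional $y$ and $\kappa_\rho(y)$ slots. This request is free, or it is easy by Lemma \ref{lem:flow}. By Proposition \ref{prop:local} and Lemma \ref{lem:read}, we can recursively reduce every request that is not easy to good requests, with bounded reductions for the pending ones.

Suppose that there were an infinite sequence of even slots with $\sigma_{n+1}\in B(\sigma_n)$. Free requests have no even slots, so all the requests involved would be pending. By Proposition \ref{prop:local}(b), the $\sigma_n$ would be nested subpaths of $\sigma_0$ in a single solved network. Some arc of $\sigma_0$ would then lie in infinitely many gadgets, which is impossible. Lemma \ref{lem:assemble} finishes the countable case.

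For general $M$ we use a closure argument of the kind found in \cite[Fact 2.4]{BJ}. For each vector $w$, fix a maximal family $\mathcal X_w$ of disjoint nonempty $w$-sets. There is a countable set $F$ of elements that includes a cocircuit through $e_0$, and that includes $\bigcup\mathcal X_w$ whenever $w\in\spn F$ and $\mathcal X_w$ is countable. Contract all elements outside $F$. Then $e_0$ does not become a loop, so the countable case gives circuits $C_n$ and a cocircuit $D$ of this minor. The set $D$ is also a cocircuit of $M$.

Let $w_n$ be the sum of $C_n$ in $M$. If $w_n\ne0$, then some nonempty $w_n$-set avoids $F$, so $\mathcal X_{w_n}$ is uncountable by maximality. We can therefore choose pairwise disjoint $w_n$-sets $X_n$ outside $F$, with $X_n=\emptyset$ if $w_n=0$. Each $C_n\cup X_n$ includes a circuit of $M$ through $e_0$. This circuit meets $D-e_0$, and it can do so only in the element of $C_n$. These circuits are as required.
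\end{proof}

\charthm
\begin{proof}
Let $M$ be binary with no $F_7^*$ minor, and let $e_0$ and $\gamma$ be given. Replace each $e\ne e_0$ by $\gamma(e)$ parallel copies and apply Theorem \ref{thm:main}. This gives a $\gamma$-packing and an orthogonal cocircuit of $M\setminus\gamma^{-1}(0)$. The latter extends to a cocircuit of $M$ by elements of capacity $0$.

Otherwise some finite restriction $M|F$ is not binary or has an $F_7^*$ minor. Take $e_0$ and $\gamma$ for which the property in Fact \ref{fact:mfmc} fails in $M|F$, and extend $\gamma$ by zeros. If a $\gamma$-packing were orthogonal to a cocircuit $D$ of $M$, then $D\cap F$ would include a cocircuit of $M|F$ through $e_0$. The packing would be orthogonal to this cocircuit as well, a contradiction.
\end{proof}

\begin{corollary}\label{cor:strong}
Let $\mathcal P$ and $D$ be as in Theorem \ref{thm:main}. Then $|\mathcal P'\setminus\mathcal P|\leq|\mathcal P\setminus\mathcal P'|$ for every set $\mathcal P'$ of circuits through $e_0$ that pairwise meet only in $e_0$. Likewise $|D\setminus D'|\leq|D'\setminus D|$ for every cocircuit $D'$ through $e_0$.
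\end{corollary}
\begin{proof}
Each member of $\mathcal P'\setminus\mathcal P$ contains an element of $D-e_0$, and this element lies in a member of $\mathcal P\setminus\mathcal P'$. For each $e\in D\setminus D'$, the member of $\mathcal P$ through $e$ contains an element of $D'\setminus D$. Both assignments are injective.
\end{proof}

\section{Open questions}\label{sec: open questions}\label{sec:open}

At a cographic node we used the fact that all infinite lengths are equal, so that one distinction, between finite and infinite, governs the choice of a route. With several infinite cardinals we have not been able to construct the cores.

\begin{question}
Does Theorem \ref{thm:main} hold for every non-loop $e_0$, without the assumption that it lies in a countable cocircuit?
\end{question}

Minty's theorem has a directed form. An infinite version of it would contain both the Farkas lemma of \cite{BJ} and the Aharoni--Berger theorem for digraphs.

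\begin{question}
Let $e_0$ be a non-loop of a finitary binary oriented matroid. Are there positive circuits through $e_0$, otherwise disjoint, and a signed cocircuit $D$ with $D(e_0)=-1$, such that $D^+$ consists of exactly one element from each of the circuits?
\end{question}

Finally, Seymour's theorem has a refinement for a single element \cite{Se77}, in which only the minors containing that element are excluded. Our decomposition does not cover this larger class.

\begin{question}
Does Theorem \ref{thm:main} remain true if we exclude only the $F_7^*$ minors that contain $e_0$?
\end{question}

\end{document}
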